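\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{dsfont}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}

\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\kk}{\mathds{k}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
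\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The 2-Deligne Tensor Product via Presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a direct proof of D\'ecoppet's theorem that any two compact semisimple 2-categories over a perfect field have a 2-Deligne tensor product. We realise the tensor product inside a 2-category of presheaves, where its universal property and its semisimplicity both reduce, by the Yoneda lemma, to elementary facts about 1-categories. The proof assumes no result on completions of 2-categories, and involves neither tensor categories nor their module categories.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

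Finite semisimple 2-categories were introduced by Douglas and Reutter in \cite{DR}, over an algebraically closed field of characteristic zero. Their counterparts over an arbitrary field are the compact semisimple 2-categories of \cite{D2}. In theorem 3.7 of \cite{D3}, D\'ecoppet proved that, over a perfect field, two such 2-categories $\fC$ and $\fD$ have a 2-Deligne tensor product, that is, a compact semisimple 2-category receiving the universal bilinear 2-functor from $\fC\times\fD$. A related construction appears in \cite{JF}, and a version for finite 2-categories is given in section 13 of \cite{DSZ}.

The argument of \cite{D3} reduces the theorem to the theory of tensor categories, and rests on four earlier results. The first is the 3-universal property of the Cauchy completion of a 2-category, proven in the appendix of \cite{D1} by computing with bimodules. The second presents $\fC$ and $\fD$ as the completions of two tensor categories (theorem 1.3.6 of \cite{D2}). The third is Deligne's theorem that the tensor product of these is rigid. The fourth is that the completion of a finite semisimple tensor category is compact semisimple (theorem 1.3.4 of \cite{D2}). This last result draws in turn on Ostrik's theorem, on the description of module functors by bimodules, and on the comparison of 2-condensation monads with separable monads in \cite{GJF}. Our purpose is to prove the theorem without appealing to any of these.

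Section \ref{sec:one} contains two lemmas on finite semisimple 1-categories. In section \ref{sec:retracts}, we review the definitions, and establish the properties of 2-retracts that we need. Here, an object $Y$ of a 2-category is a 2-retract of $X$ if $Id_Y$ is a retract of a 1-morphism factoring through $X$. Then, in section \ref{sec:main}, we attach to objects $C$ of $\fC$ and $D$ of $\fD$ the presheaf of linear categories
$$C\boxdot D:=Hom_{\fC}(-,C)\boxtimes Hom_{\fD}(-,D)$$
on $\fC\times\fD$, and we take $\fC\boxdot\fD$ to consist of the 2-retracts of these presheaves.

\begin{namedthm*}{Theorem \ref{thm:main}}
Let $\fC$ and $\fD$ be compact semisimple 2-categories over a perfect field. Then $\fC\boxdot\fD$ is compact semisimple and, for every Cauchy complete linear 2-category $\fE$, restriction along $\boxdot$ is an equivalence of 2-categories
$$Hom(\fC\boxdot\fD,\fE)\simeq Hom_{bil}(\fC\times\fD,\fE).$$
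In particular, the 2-Deligne tensor product of $\fC$ and $\fD$ exists.
\end{namedthm*}

\noindent As $\fC\boxdot\fD$ is a full sub-2-category of presheaves, there is no composition law to construct, and no relative tensor product appears. The universal property holds because $\fC\boxdot\fD$ and $\fC\times\fD$ have the same presheaves. The $Hom$-categories are 2-retracts of finite semisimple categories, and adjoints are computed pointwise. In section \ref{sec:properties}, we note that the formula of \cite{D3} for the $Hom$-categories is built into the construction. We do not revisit the results of that article on simple objects and on monoidal structures.

Several of the ideas that we use are known. Completing a category by taking retracts of representable presheaves is classical (see \cite{Law} and \cite{BD}). Higher versions were sketched in \cite{GJF}, and established by Kammermeier in \cite{Kam} and by Reutter and Zetto in \cite{RZ}. The latter also prove, in much greater generality, that completion preserves the existence of adjoints and that higher retracts of equivalences are equivalences (propositions D and E of \cite{RZ}). Presheaves on semisimple 2-categories were studied in proposition 1.4.11 of \cite{DR} and subsection 3.2 of \cite{D2}. We rely on none of these results, and we credit other borrowed arguments where they occur. What we add is the observation that, in the presheaf model, the whole theorem can be verified directly in a few pages.

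\section{Finite Semisimple Categories}\label{sec:one}

We fix a field $\kk$, and linear always means $\kk$-linear. A linear category is Cauchy complete if it has finite direct sums and its idempotents split. We write $\K$ for the 2-category of small Cauchy complete linear categories, linear functors, and natural transformations.

Call an object $s$ of a category $\cX$ in $\K$ a generator if every object is a summand of some $s^{\oplus n}$. Then $\cX$ is finite semisimple exactly when it has a generator whose endomorphism algebra is finite dimensional and semisimple. In this case, every linear functor from $\cX$ or $\cX^{op}$ to finite dimensional vector spaces is representable. Hence linear functors between finite semisimple categories have both adjoints.

For $\cX$ and $\cY$ in $\K$, let $\cX\boxtimes\cY$ be obtained by adjoining direct sums and images of idempotents to the category whose objects are the pairs $x\boxtimes y$, with spaces of morphisms $Hom(x,x')\otimes Hom(y,y')$. This defines a 2-functor $\boxtimes:\K\times\K\rightarrow\K$, which is bilinear on natural transformations. For $\cZ$ in $\K$, restriction is an equivalence from linear functors $\cX\boxtimes\cY\rightarrow\cZ$ to bilinear functors $\cX\times\cY\rightarrow\cZ$. The first lemma and its proof are standard (compare \cite{LF} and section 1 of \cite{D3}).

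\begin{Lemma}\label{lem:perfect}
If $\kk$ is perfect, and $\cX$ and $\cY$ are finite semisimple, then so is $\cX\boxtimes\cY$.
\end{Lemma}
\begin{proof}
If $s$ and $s'$ are generators, then so is $s\boxtimes s'$, and its endomorphism algebra is $End(s)\otimes End(s')$. Over a perfect field, a tensor product of finite dimensional semisimple algebras is semisimple (see chapter 10 of \cite{Pie}).
\end{proof}

\begin{Lemma}\label{lem:ssretract}
Let $f:\cX\rightarrow\cY$ and $g:\cY\rightarrow\cX$ be functors in $\K$, and let $\phi:fg\Rightarrow Id_{\cY}$ and $\gamma:Id_{\cY}\Rightarrow fg$ satisfy $\phi\gamma=1$. If $\cX$ is finite semisimple, then so is $\cY$.
\end{Lemma}
\begin{proof}
Let $s$ be a generator of $\cX$. Every $y$ in $\cY$ is a summand of $fgy$, so $fs$ is a generator of $\cY$. Every morphism $a$ of $\cY$ satisfies $a=\phi\, fg(a)\,\gamma$, so $g$ is faithful, and $End(fs)$ is finite dimensional. Let $a$ lie in the Jacobson radical of this algebra. As $\cX$ is semisimple, there is a morphism $b$ with $g(a)\,b\,g(a)=g(a)$. Setting $a':=\phi\, f(b)\,\gamma$, naturality of $\phi$ and $\gamma$ gives
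$$aa'a=\phi\, f\big(g(a)\,b\,g(a)\big)\,\gamma=a.$$
But $1-aa'$ is invertible, so $a=0$. Thus $End(fs)$ is semisimple.
\end{proof}

\section{Compact Semisimple 2-Categories and 2-Retracts}\label{sec:retracts}

Our 2-categories, 2-functors, and 2-natural transformations are weak, with invertible constraints. We write $\fA^{op}$ for $\fA$ with its 1-morphisms reversed, and we treat size in the usual way, by fixing a large enough universe. Given linear 2-categories, we write $Hom(\fA,\fE)$ and $Hom_{bil}(\fA\times\fB,\fE)$ for the 2-categories of 2-functors that are linear, respectively bilinear, on 2-morphisms, together with all 2-natural transformations and modifications.

From general 2-category theory (see \cite{Str} and \cite{JY}), we use the Yoneda lemma, the compatibility of mates with pasting, the exchange of variables in a 2-functor valued in 2-functors, and the fact that a 2-natural transformation is an equivalence if its components are. The Yoneda lemma applies to linear 2-functors $G:\fA^{op}\rightarrow\K$, because the transformation $p\mapsto G(p)(x)$ attached to an object $x$ of $G(A)$ has linear components.

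The next definition is due to \cite{GJF} (see also section 1 of \cite{D1}).

\begin{Definition}
A 2-condensation $(X,Y,f,g,\phi,\gamma)$ consists of 1-morphisms $f:X\rightarrow Y$ and $g:Y\rightarrow X$, and 2-morphisms $\phi:fg\Rightarrow Id_Y$ and $\gamma:Id_Y\Rightarrow fg$ with $\phi\gamma=1$. If one exists, we call $Y$ a 2-retract of $X$.

A 2-condensation monad on $X$ is a 1-morphism $e:X\rightarrow X$ with an associative $\mu:ee\Rightarrow e$ and a coassociative $\delta:e\Rightarrow ee$ such that $\mu\delta=1$ and $(e\mu)(\delta e)=\delta\mu=(\mu e)(e\delta)$. Every 2-condensation induces such a monad, namely $(gf,g\phi f,g\gamma f)$, and we say that $Y$ is a splitting of any monad isomorphic to this one.

A linear 2-category is Cauchy complete if its $Hom$-categories are Cauchy complete, it has finite direct sums $\boxplus$ of objects, and each of its 2-condensation monads has a splitting.
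\end{Definition}

Every 2-functor preserves 2-condensations, and exchanging $f$ and $g$ shows that these notions are the same in $\fA$ and $\fA^{op}$. Being a 2-retract is transitive, and direct summands are 2-retracts.

\begin{Definition}[\cite{DR}, \cite{D2}]
A Cauchy complete linear 2-category is semisimple if its $Hom$-categories are semisimple and each of its 1-morphisms has both adjoints. An object $X$ is simple if $Id_X$ is simple, and two simple objects lie in the same component if some 1-morphism between them is non-zero. A semisimple 2-category is compact if its $Hom$-categories are finite semisimple and it has finitely many components.
\end{Definition}

We quote only two basic facts about semisimple 2-categories: lying in the same component is an equivalence relation, and every object is a finite direct sum of simple objects (lemma 1.1.5 and proposition 1.1.7 of \cite{D2}).

The properties of 2-retracts that we need all come from one construction on 1-categories, that of the modules of \cite{GJF}. Let $(e,\mu,\delta)$ be a 2-condensation monad on an object $\cX$ of $\K$. Consider the triples $(x,\alpha,\beta)$ with $\alpha:ex\rightarrow x$ and $\beta:x\rightarrow ex$ in $\cX$. A morphism of triples is a map $h:x\rightarrow x'$ with $h\alpha=\alpha'e(h)$ and $\beta'h=e(h)\beta$. Every object $x$ gives a triple $\overline{x}:=(ex,\mu_x,\delta_x)$. We call $(x,\alpha,\beta)$ a module if $\alpha\beta=1$ and both
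$$\alpha:\overline{x}\rightarrow(x,\alpha,\beta)\quad\text{and}\quad\beta:(x,\alpha,\beta)\rightarrow\overline{x}$$
are morphisms of triples. The category $\cX^e$ of modules belongs to $\K$, since direct sums and images of idempotents, formed in $\cX$, inherit a module structure.

\begin{Lemma}\label{lem:modules}
The category $\cX^e$ is a splitting of $e$. Conversely, if $(\cX,\cY,f,g,\phi,\gamma)$ is a 2-condensation in $\K$ inducing $e$, then $\kappa(y):=(gy,g\phi_y,g\gamma_y)$ defines an equivalence $\kappa:\cY\rightarrow\cX^e$.
\end{Lemma}
\begin{proof}
The axioms for $e$ say exactly that each $\overline{x}$ is a module. The functor $x\mapsto\overline{x}$ and the forgetful functor, with $\phi:=\alpha$ and $\gamma:=\beta$, then form a 2-condensation inducing $(e,\mu,\delta)$.

For the converse, $\kappa$ is a functor to triples by naturality of $\phi$ and $\gamma$, and $\kappa(fx)=\overline{x}$. The structure maps of $\kappa(y)$ are $\kappa(\phi_y)$ and $\kappa(\gamma_y)$, so $\kappa(y)$ is a module. The functor $\kappa$ is faithful because $g$ is. It is full because any $h:\kappa(y)\rightarrow\kappa(y')$ satisfies
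$$h=h\circ g\phi_y\circ g\gamma_y=g\big(\phi_{y'}\circ f(h)\circ\gamma_y\big).$$
Finally, every module is a summand of some $\overline{x}=\kappa(fx)$, and idempotents split in $\cY$, so $\kappa$ is essentially surjective.
\end{proof}

Both $\cX^e$ and $\kappa$ are natural. Let $e'$ be a 2-condensation monad on $\cX'$, and let $U:\cX\rightarrow\cX'$ be a linear functor. An isomorphism $\sigma:e'U\cong Ue$ compatible with $\mu$ and $\delta$ lifts $U$ to
\begin{equation}\label{eq:lift}
U^{\sigma}:\cX^e\rightarrow(\cX')^{e'},\qquad(x,\alpha,\beta)\mapsto\big(Ux,\ U(\alpha)\sigma_x,\ \sigma_x^{-1}U(\beta)\big),
\end{equation}
which is an equivalence if $U$ is, by transport of structure. Next, a map between two 2-condensations in $\K$ consists of linear functors $U:\cX\rightarrow\cX'$ and $V:\cY\rightarrow\cY'$, and isomorphisms $a:f'U\cong Vf$ and $b:g'V\cong Ug$, whose pasting $c:f'g'V\cong Vfg$ satisfies $V\phi\circ c=\phi'V$ and $c\circ\gamma'V=V\gamma$. Pasting them in the other order gives a compatible $\sigma:=bf\circ g'a$. As $\sigma g\circ e'b=bfg\circ g'c$, the two conditions on $c$ imply that each $b_y$ is a morphism of triples, so that
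\begin{equation}\label{eq:natural}
b:\kappa'V\cong U^{\sigma}\kappa.
\end{equation}

\begin{Proposition}\label{prop:retracts}
Let $\fA$, $\fB$, and $\fE$ be linear 2-categories.
\begin{enumerate}
\item Let $\tau:F\Rightarrow G$ be a 1-morphism of $Hom(\fA,\K)$, and let $Y$ be a 2-retract of $X$ in $\fA$. If $\tau_X$ is an equivalence, then so is $\tau_Y$.
\item The 2-categories $Hom(\fA,\K)$ and $Hom_{bil}(\fA\times\fB,\K)$ are Cauchy complete. In each, any two splittings of a 2-condensation monad are equivalent.
\item If $\fE$ is Cauchy complete, then the essential image of the Yoneda embedding $\fE^{op}\rightarrow Hom(\fE,\K)$ is closed under 2-retracts.
\end{enumerate}
\end{Proposition}
\begin{proof}
For the first part, apply $F$ and $G$ to a 2-condensation $(X,Y,f,g,\phi,\gamma)$. The functors $U=\tau_X$ and $V=\tau_Y$, with the constraints of $\tau$ at $f$ and $g$, form a map between the resulting 2-condensations. In (\ref{eq:natural}), the functors $\kappa$, $\kappa'$, and $U^{\sigma}$ are equivalences, hence so is $V$.

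For the second part, direct sums and images of idempotent modifications are formed pointwise. Given a 2-condensation monad $e$ on a 2-functor $X$, set $X^e(A):=X(A)^{e_A}$. As $\mu$ and $\delta$ are modifications, the constraint of $e$ at a 1-morphism $p$ lifts $X(p)$ as in (\ref{eq:lift}). The 2-naturality axioms for $e$ say that the constraints of $X$, and the images of 2-morphisms under $X$, are morphisms of triples. The forgetful functors being faithful and linear, $X^e$ is a linear, respectively bilinear, 2-functor. The forgetful functors are strictly natural, the functors $x\mapsto\overline{x}$ are 2-natural by way of the constraints of $e$, and $\alpha$ and $\beta$ are modifications by (\ref{eq:lift}). So $X^e$ is a splitting of $e$. If $(X,Y,f,g,\phi,\gamma)$ is any other splitting, then each pair $X(p)$, $Y(p)$ is a map of 2-condensations. By (\ref{eq:natural}), the constraints of $g$ make the equivalences $\kappa$ 2-natural, whence $Y\simeq X^{gf}\simeq X^e$.

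For the third part, a 2-retract $Y$ of $Hom_{\fE}(E,-)$ is a splitting of a 2-condensation monad on $Hom_{\fE}(E,-)$. By the Yoneda lemma, this monad comes from one on $E$, which has a splitting $E'$. Then $Y\simeq Hom_{\fE}(E',-)$ by the second part.
\end{proof}

\section{Construction of the 2-Deligne Tensor Product}\label{sec:main}

Let $\fC$ and $\fD$ be compact semisimple 2-categories. We state definition 3.6 of \cite{D3} in the form provided by remark 3.2 of that article.

\begin{Definition}
A 2-Deligne tensor product of $\fC$ and $\fD$ is a compact semisimple 2-category $\fT$ with a bilinear 2-functor $\fC\times\fD\rightarrow\fT$, such that the restriction $Hom(\fT,\fE)\rightarrow Hom_{bil}(\fC\times\fD,\fE)$ is an equivalence of 2-categories for every compact semisimple $\fE$.
\end{Definition}

Consider the 2-category of presheaves $\fP:=Hom_{bil}(\fC^{op}\times\fD^{op},\K)$, and the bilinear 2-functor
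$$\boxdot:\fC\times\fD\rightarrow\fP,\qquad C\boxdot D:=Hom_{\fC}(-,C)\boxtimes Hom_{\fD}(-,D).$$
We define $\fT=\fC\boxdot\fD$ to be the full sub-2-category of $\fP$ on the 2-retracts of the presheaves $C\boxdot D$.

By the universal property of $\boxtimes$, the category $Hom_{\fP}(C\boxdot D,X)$ is equivalent to that of the 2-natural transformations $Hom_{\fC}(-,C)\times Hom_{\fD}(-,D)\Rightarrow X$ with bilinear components. By the Yoneda lemma for $\fC\times\fD$, every transformation is isomorphic to one of the form $(p,q)\mapsto X(p,q)(x)$, so bilinearity is automatic. Thus, evaluation at $Id_C\boxtimes Id_D$ is an equivalence
\begin{equation}\label{eq:yoneda}
Hom_{\fP}(C\boxdot D,X)\simeq X(C,D),
\end{equation}
which is 2-natural in $C$, $D$, and $X$.

\begin{Proposition}\label{prop:universal}
For every Cauchy complete linear 2-category $\fE$, restriction along $\boxdot$ is an equivalence $Hom(\fT,\fE)\rightarrow Hom_{bil}(\fC\times\fD,\fE)$.
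\end{Proposition}
\begin{proof}
We first show that the restriction of presheaves $R:Hom(\fT^{op},\K)\rightarrow\fP$ is an equivalence, with inverse $N(X):=Hom_{\fP}(-,X)$. Equation (\ref{eq:yoneda}) says that $RN\simeq Id$. For $G$ in $Hom(\fT^{op},\K)$ and $X$ in $\fT$, consider the composite
$$G(X)\simeq Hom(NX,G)\xrightarrow{\ R\ }Hom_{\fP}(RNX,RG)\simeq Hom_{\fP}(X,RG),$$
whose first step is the Yoneda lemma for $\fT$. Each step is 2-natural in $X$ and $G$, so this defines $\eta:Id\Rightarrow NR$. Take $X=C\boxdot D$, and follow the composite with the equivalence (\ref{eq:yoneda}) onto $RG(C,D)=G(X)$. The result sends $z$ in $G(X)$ to the value at $Id_X$ of the transformation $t\mapsto G(t)(z)$, so it is isomorphic to the identity functor. Therefore, $\eta_G$ is an equivalence at each $C\boxdot D$. By the first part of proposition \ref{prop:retracts}, it is an equivalence at every object of $\fT$, whence $NR\simeq Id$.

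Now, set $\fQ:=Hom(\fE,\K)$. After exchanging variables, the restriction
$$Hom(\fT^{op},\fQ)\rightarrow Hom_{bil}(\fC^{op}\times\fD^{op},\fQ)$$
becomes the 2-functor $Hom(\fE,Hom(\fT^{op},\K))\rightarrow Hom(\fE,\fP)$ given by composition with $R$, so it is an equivalence. Identify $\fE^{op}$ with its essential image in $\fQ$, which is a full sub-2-category. By the third part of proposition \ref{prop:retracts}, a 2-functor $\fT^{op}\rightarrow\fQ$ takes values in $\fE^{op}$ if and only if its restriction does. The equivalence therefore restricts to $Hom(\fT^{op},\fE^{op})\simeq Hom_{bil}(\fC^{op}\times\fD^{op},\fE^{op})$, and we conclude by reversing 1-morphisms.
\end{proof}

We turn to adjoints. The next lemma is an instance of doctrinal adjunction (see \cite{Kel}). Its proof is the familiar argument that lax module functors over a rigid category are strong (compare corollary 2.13 of \cite{DSPS}).

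\begin{Lemma}\label{lem:adjoints}
If $X$ and $Y$ in $\fP$ take finite semisimple values, then every 1-morphism $t:X\rightarrow Y$ has both adjoints.
\end{Lemma}
\begin{proof}
For $p:B\rightarrow A$ in $\fC\times\fD$, write $p^*$ for both $X(p)$ and $Y(p)$, and $\sigma_p:t_Bp^*\cong p^*t_A$ for the constraint of $t$. Each functor $t_A$ has a right adjoint $r_A$, with counit $\epsilon$. Let $m_p:p^*r_A\Rightarrow r_Bp^*$ be the mate of $\sigma_p$, that is, the transpose of $p^*\epsilon\circ\sigma_pr_A$. Since mates respect pasting, $(r,m)$ satisfies the axioms of a 2-natural transformation, and the units and counits satisfy those of modifications. So $(r,m)$ is right adjoint to $t$ as soon as every $m_p$ is invertible.

Let $q$ be a left adjoint of $p$ in $(\fC\times\fD)^{op}$. For both $X$ and $Y$, we get an adjunction $q^*\dashv p^*$, whose unit we denote by $u$. Given $x$ in $X(B)$ and $y$ in $Y(A)$, there are bijections
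\begin{align*}
Hom(x,p^*r_Ay)&\cong Hom(q^*x,r_Ay)\cong Hom(t_Aq^*x,y)\\
&\cong Hom(q^*t_Bx,y)\cong Hom(t_Bx,p^*y).
\end{align*}
For $h:q^*x\rightarrow r_Ay$, their composite sends $h':=p^*(h)\circ u_x$ to
$$p^*\big(\epsilon_y\circ t_A(h)\circ\sigma_q^{-1}\big)\circ u_{t_Bx}=p^*(\epsilon_y)\circ\sigma_p\circ t_B(h').$$
This equality holds because 2-naturality of $t$ gives $p^*(\sigma_q^{-1})\circ u_{t_Bx}=\sigma_p\circ t_B(u_x)$. The right-hand side is the transpose of $m_p\circ h'$. Hence composition with $m_p$ is bijective for all $x$ and $y$, and $m_p$ is invertible.

For the left adjoint, replace the categories $X(A)$ and $Y(A)$ by their opposites, and reverse the 2-morphisms of $\fC$ and $\fD$.
\end{proof}

\begin{Theorem}\label{thm:main}
Let $\fC$ and $\fD$ be compact semisimple 2-categories over a perfect field. Then $\fC\boxdot\fD$ is compact semisimple and, for every Cauchy complete linear 2-category $\fE$, restriction along $\boxdot$ is an equivalence of 2-categories
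$$Hom(\fC\boxdot\fD,\fE)\simeq Hom_{bil}(\fC\times\fD,\fE).$$
In particular, the 2-Deligne tensor product of $\fC$ and $\fD$ exists.
\end{Theorem}
\begin{proof}
Given proposition \ref{prop:universal}, it remains to show that $\fT=\fC\boxdot\fD$ is compact semisimple.

The 2-category $\fP$ is Cauchy complete by proposition \ref{prop:retracts}, and $\fT$ contains the zero object and is closed under 2-retracts. If $X_i$ is a 2-retract of $C_i\boxdot D_i$ for $i=1,2$, then both are 2-retracts of $Z:=(C_1\boxplus C_2)\boxdot(D_1\boxplus D_2)$, say by way of $f_i:Z\rightarrow X_i$ and $g_i:X_i\rightarrow Z$. The endomorphism of $X_1\boxplus X_2$ with matrix $(f_ig_j)$ factors through $Z$ and has the identity as a summand, so $X_1\boxplus X_2$ lies in $\fT$. Thus $\fT$ is Cauchy complete.

Let $X$ and $Y$ be in $\fT$. Each value of $Y$ is a 2-retract of a category of the form $Hom_{\fC}(C',C'')\boxtimes Hom_{\fD}(D',D'')$, so it is finite semisimple by lemmas \ref{lem:perfect} and \ref{lem:ssretract}. If $X$ is a 2-retract of $C\boxdot D$, then $Hom_{\fP}(X,Y)$ is a 2-retract of $Hom_{\fP}(C\boxdot D,Y)\simeq Y(C,D)$, so it is finite semisimple by lemma \ref{lem:ssretract} again. Lemma \ref{lem:adjoints} supplies adjoints, and therefore $\fT$ is semisimple.

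Finally, we bound the number of components. Let $C_0$ be the direct sum of one simple object from each component of $\fC$, and define $D_0$ likewise. Every simple object $C$ of $\fC$ receives a non-zero 1-morphism $f:C_0\rightarrow C$. If $r$ is its right adjoint, the counit $fr\Rightarrow Id_C$ is a non-zero map to a simple object, so it has a section. Hence $C$ is a 2-retract of $C_0$, and similarly in $\fD$. Now, let $X$ be a simple object of $\fT$. It is non-zero and preserves direct sums in each variable, so $X(C,D)\neq0$ for some simple $C$ and $D$. This category is a 2-retract of $X(C_0,D_0)$, which is thus non-zero too. By (\ref{eq:yoneda}), there is a non-zero 1-morphism $C_0\boxdot D_0\rightarrow X$.

Let $X_1,\ldots,X_n$ be simple objects in distinct components of $\fT$. Pick non-zero 1-morphisms $f_i:C_0\boxdot D_0\rightarrow X_i$, with right adjoints $r_i$. The objects $r_if_i$ of $End_{\fT}(C_0\boxdot D_0)$ are non-zero by the triangle identities. For $i\neq j$, the 1-morphism $f_jr_i:X_i\rightarrow X_j$ is zero, so that
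$$Hom(r_if_i,r_jf_j)\cong Hom(f_jr_if_i,f_j)=0.$$
No two of the $r_if_i$ share a simple summand, so $n$ is at most the number of isomorphism classes of simple objects of $End_{\fT}(C_0\boxdot D_0)$, which is finite.
\end{proof}

\begin{Remark}
Two steps of this proof are borrowed. The matrix argument for direct sums occurs in the proof of theorem 3.7 of \cite{D3}, and the splitting of the counit occurs in the proof of theorem 1.3.6 of \cite{D2}, following \cite{DR}.
\end{Remark}

\section{Properties of the Construction}\label{sec:properties}

The universal property in theorem \ref{thm:main} is the one that defines the completed tensor product $\fC\widehat{\otimes}\fD$ in \cite{D3}, so the two constructions are equivalent. We also recover proposition 4.1 of \cite{D3}, which is proven there by a computation with bimodules over separable algebras.

\begin{Corollary}
For objects $C_1,C_2$ of $\fC$ and $D_1,D_2$ of $\fD$, the 2-functor $\boxdot$ induces an equivalence
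$$Hom_{\fC}(C_1,C_2)\boxtimes Hom_{\fD}(D_1,D_2)\simeq Hom_{\fC\boxdot\fD}(C_1\boxdot D_1,C_2\boxdot D_2),$$
and these equivalences are compatible with composition.
\end{Corollary}
\begin{proof}
Take $X=C_2\boxdot D_2$ in (\ref{eq:yoneda}). Evaluation at $Id_{C_1}\boxtimes Id_{D_1}$ sends $p\boxdot q$ to $p\boxtimes q$ up to natural isomorphism, so it is inverse to the functor induced by $\boxdot$. Compatibility with composition holds because $\boxdot$ is a 2-functor.
\end{proof}

\begin{Remark}
The hypothesis on $\kk$ entered only through lemma \ref{lem:perfect}. The tensor product of a separable algebra with a finite dimensional semisimple algebra is always semisimple. Theorem \ref{thm:main} therefore holds over any field, provided that every 1-morphism of $\fC$ has a separable endomorphism algebra.
\end{Remark}

We close by explaining why one cannot simply take all the presheaves with finite semisimple values.

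\begin{Example}
Let $\kk$ be algebraically closed of characteristic $p$, let $\fC$ be the 2-category of separable module categories over $\mathbf{Vect}_{\mathbb{Z}/p\mathbb{Z}}$, and let $\fD=\mathbf{2Vect}$. The objects of $\fP$ with finite semisimple values correspond to all the finite semisimple module categories over $\mathbf{Vect}_{\mathbb{Z}/p\mathbb{Z}}$ (see subsection 3.2 of \cite{D2}). One of these is $\mathbf{Vect}$, whose category of endomorphisms $\mathbf{Rep}(\mathbb{Z}/p\mathbb{Z})$ is not semisimple.
\end{Example}

\end{document}
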